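\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title{\bf Hamming graphs, the Hecke algebra of flags, and spectral characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a graph $\Gamma$ with the same adjacency spectrum as the Hamming graph $H(D,q)$, where $D\geq 3$.
We show that $\Gamma$ is isomorphic to $H(D,q)$ whenever $q\geq 24D(D+1)$.
Thus, for every diameter, all but finitely many Hamming graphs are determined by their spectrum; this was known for diameter at most three.
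For graphs without an induced $K_{1,D+1}$ we find the exact threshold.
Among these, $H(D,q)$ has no cospectral mate if $q>D$, and exactly one if $q=D$.
The proof uses the action of a rank one affine Hecke algebra on the incident pairs of a vertex and a Delsarte clique.
\end{abstract}

\section{Introduction}

In this paper, we apply an idea from the theory of $Q$-polynomial distance-regular graphs to a problem on cospectral graphs.
We first describe the idea.
In \cite{Lee2020}, Lee fixed a vertex $x$ of a Grassmann graph together with a Delsarte clique $C$ containing it, and attached to this pair a module for a degenerate double affine Hecke algebra; see \cite{Lee2013,LeeTanaka} for the earlier stages of this theory.
The module carries two orthogonal projections, one belonging to $x$ and one to $C$.
They give two Hecke generators $\mathcal T'$, $\mathcal T$, and the adjacency matrix acts as $\mathcal X+\mathcal X^{-1}$ up to normalization, where $\mathcal X=\mathcal T'\mathcal T$.
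The non-symmetric element $\mathcal X$ records the position of a vertex relative to both $x$ and $C$, while its eigenvalues are governed by those of the graph.

We now turn to the problem.
A graph is \emph{determined by its spectrum} if every graph with the same adjacency eigenvalues and multiplicities is isomorphic to it.
Few families of distance-regular graphs with unbounded diameter are known to have this property; cf. \cite{DH,DHKS,DKT}.
For the Hamming graphs $H(D,q)$ the following is known.
The graph $H(2,q)$ is determined by its spectrum if and only if $q\neq4$ \cite{Shrikhande}.
Cospectral mates exist when $q=4$ and $D\geq2$, when $q=2$ and $D\geq4$ \cite{Hoffman}, and when $3\leq q\leq D$; cf. \cite{BDK,HS}.
This leaves the range $q>D$, and in particular the question whether, for fixed $D$, the graph $H(D,q)$ is determined by its spectrum for all large $q$.

The closest earlier work is that of Bang, van Dam, and Koolen \cite{BDK}.
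They showed that $H(3,q)$ is determined by its spectrum for $q\geq36$.
For general $D$, and $q$ beyond a bound of order $D^4$, they showed that a graph cospectral with $H(D,q)$ is locally a disjoint union of $D$ cliques of size $q-1$.
To our knowledge, no Hamming graph of diameter at least four was known to be determined by its spectrum.

In the present paper we answer the question for every $D$.
Let $D\geq3$, and let $\Gamma$ be cospectral with $H(D,q)$.
We show that
\[
 q\geq 24D(D+1)\quad\Longrightarrow\quad \Gamma\cong H(D,q);
\]
cf. Theorem \ref{thm:main}.
The proof has two parts.
First we assume that $\Gamma$ has no induced $K_{1,D+1}$.
We show that then $\Gamma\cong H(D,q)$ for all $q>D$, and that there is exactly one further graph for $q=D$; cf. Theorem \ref{thm:clawfree}.
Second, we show that the assumption holds automatically for $q\geq24D(D+1)$; cf. Theorem \ref{thm:local}.
This lowers the bound in the local theorem of \cite{BDK} from quartic to quadratic.
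We do not settle the case in which $D<q<24D(D+1)$ and $\Gamma$ contains an induced $K_{1,D+1}$.

Since $\Gamma$ is not assumed to be distance-regular, Lee's module is not available.
Instead we let the two projections act on the space spanned by all pairs $(x,C)$.
This action is classical: it appears in the work of Kilmoyer and Solomon on generalized polygons \cite{KS}, and it underlies the formulas of Hashimoto and Bass for zeta functions of graphs \cite{Bass,Hashimoto}.
The new point is that the traces of $\mathcal X^4$ and $\mathcal X^5$ force equality in an extremal inequality for a vertex and a clique at distance one, and that the case of equality determines $\Gamma$.

The sections are arranged in the following way.
Section \ref{sec:prelim} collects facts about graphs cospectral with $H(D,q)$.
In Section \ref{sec:hecke} we introduce $\mathcal X$ and compute the two traces.
In Section \ref{sec:parallel} we classify the graphs without an induced $K_{1,D+1}$.
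In Section \ref{sec:local} we determine the local structure of $\Gamma$ for large $q$ and prove the main theorem.

We fix some notation.
All graphs are finite and simple.
For a graph $\Gamma$ with vertex set $X$, we write $\partial$ for the distance and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$.
The set $\Gamma(x)=\Gamma_1(x)$, viewed as an induced subgraph, is the \emph{local graph} at $x$.
The number of common neighbors of distinct vertices $y,z$ is denoted by $\lambda(y,z)$ if they are adjacent, and by $\mu(y,z)$ otherwise.
We write $\hat Y\in\mathbb R^X$ for the characteristic vector of $Y\subseteq X$, and $\hat x$ for that of $\{x\}$.
For real symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite.
Throughout, $D\geq3$ and $q\geq3$ are integers, and $k=D(q-1)$.

\section{Preliminaries: Graphs cospectral with Hamming graphs}\label{sec:prelim}

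In this section, we record the facts about Hamming graphs and their cospectral mates that will be used below.
The vertices of $H(D,q)$ are the words of length $D$ over an alphabet of size $q$, and two words are adjacent when they differ in exactly one coordinate.
This graph is distance-regular with intersection numbers
\begin{equation}\label{eq:array}
 c_i=i,\qquad b_i=(D-i)(q-1),\qquad 0\leq i\leq D.
\end{equation}
Its eigenvalues are $qj-D$, $0\leq j\leq D$, with multiplicities $\binom Dj(q-1)^{D-j}$; cf. \cite[Section 9.2]{BCN}.

\begin{theorem}[Egawa \cite{Egawa}]\label{thm:egawa}
A distance-regular graph with intersection numbers \eqref{eq:array} is isomorphic to $H(D,q)$, or else $q=4$ and it is a Doob graph, that is, a Cartesian product of one or more Shrikhande graphs and zero or more copies of $K_4$.
\end{theorem}

Note that every local graph of a Doob graph contains an induced hexagon.

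From now on, $\Gamma$ denotes a graph cospectral with $H(D,q)$, with vertex set $X$ and adjacency matrix $A$.
Then $|X|=q^D$, and $\tr(A^n)$ has the same value as for $H(D,q)$, for every $n$.
Taking $n=2$, we see that the average valency equals the largest eigenvalue $k$.
Hence $\Gamma$ is $k$-regular, and it is connected because $k$ is a simple eigenvalue.
Let $t(x)$ be the number of edges of $\Gamma(x)$.
Taking $n=3$, we obtain
\begin{equation}\label{eq:triangles}
 \frac1{|X|}\sum_{x\in X}t(x)=t_0,\qquad\text{where}\quad t_0:=D\binom{q-1}{2}=\frac{k(q-2)}2 .
\end{equation}

\begin{lemma}\label{lem:turan}
Suppose that $\Gamma(x)$ does not contain $D+1$ pairwise non-adjacent vertices.
Then $t(x)\geq t_0$, with equality if and only if $\Gamma(x)$ is a disjoint union of $D$ copies of $K_{q-1}$.
\end{lemma}
\begin{proof}
Apply Tur\'an's theorem to the complement of $\Gamma(x)$, which has $D(q-1)$ vertices and contains no $K_{D+1}$.
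\end{proof}

A clique of size $q$ attains the Delsarte bound $1-k/(-D)$ of $H(D,q)$, so we call it a \emph{Delsarte clique}.

\begin{lemma}\label{lem:geometric}
The following (i)--(iii) are equivalent.
\begin{itemize}
\item[(i)] Every local graph of $\Gamma$ is a disjoint union of $D$ copies of $K_{q-1}$.
\item[(ii)] The edges of $\Gamma$ can be partitioned into Delsarte cliques.
\item[(iii)] $\Gamma$ has no induced $K_{1,D+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
If (i) holds, then the maximal cliques give a partition as in (ii).
If (ii) holds, then every local graph is covered by $D$ cliques, which gives (iii).
Finally, (iii) implies (i) by Lemma \ref{lem:turan} and \eqref{eq:triangles}.
\end{proof}

\begin{definition}
We call $\Gamma$ \emph{geometric} if it satisfies the conditions of Lemma \ref{lem:geometric}.
\end{definition}

Assume that $\Gamma$ is geometric, and let $\mathcal C$ be its set of Delsarte cliques.
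Every vertex lies in exactly $D$ members of $\mathcal C$, and every edge lies in exactly one.
Moreover, by Lemma \ref{lem:geometric}(i),
\begin{equation}\label{eq:one}
 \text{a vertex outside $C\in\mathcal C$ has at most one neighbor in $C$.}
\end{equation}
The \emph{dual graph} $\Gamma^\vee$ has vertex set $\mathcal C$, two distinct cliques being adjacent when they meet.

\begin{lemma}\label{lem:dual}
Suppose that $\Gamma$ is geometric and $q=D$.
Then $\Gamma^\vee$ is cospectral with $H(D,D)$ and geometric.
Its Delsarte cliques are the sets $\{C\in\mathcal C:x\in C\}$, $x\in X$, and $\Gamma^{\vee\vee}\cong\Gamma$.
\end{lemma}
\begin{proof}
The vertex-clique incidence matrix $N$ is square, and the adjacency matrices of $\Gamma$ and $\Gamma^\vee$ are $NN^t-DI$ and $N^tN-DI$.
Hence the two graphs are cospectral.
The neighbors of $C$ in $\Gamma^\vee$ fall into $D$ cliques of size $D-1$, according to the vertex in which they meet $C$.
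By \eqref{eq:one} there are no edges between these cliques.
This gives the remaining assertions.
\end{proof}

\section{The Hecke algebra of flags}\label{sec:hecke}

Throughout this section, $\Gamma$ is geometric.
We define the element $\mathcal X$ and use it to count short polygons.
A \emph{flag} is a pair $(x,C)$ with $x\in C\in\mathcal C$.
Let $\mathbf W$ be the real vector space having the flags as an orthonormal basis, so that $\dim\mathbf W=Dq^D$.

\begin{definition}
Define $\pi,\widetilde\pi\in\mathrm{End}(\mathbf W)$ by
\[
 \pi(x,C)=\frac1D\sum_{C'\ni x}(x,C'),\qquad
 \widetilde\pi(x,C)=\frac1q\sum_{y\in C}(y,C),
\]
and set
\[
 \mathcal T':=D\pi-1,\qquad \mathcal T:=q\widetilde\pi-1,\qquad \mathcal X:=\mathcal T'\mathcal T.
\]
\end{definition}

Observe that $\pi$ and $\widetilde\pi$ are orthogonal projections, of ranks $q^D$ and $Dq^{D-1}$ respectively.
Thus we have the Hecke relations
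\begin{equation}\label{eq:hecke}
 (\mathcal T-q+1)(\mathcal T+1)=0,\qquad (\mathcal T'-D+1)(\mathcal T'+1)=0.
\end{equation}
Define $\iota:\mathbb R^X\to\mathbf W$ by $\iota\hat x=\sum_{C\ni x}(x,C)$.
Then
\begin{equation}\label{eq:iota}
 \iota\iota^t=D\pi,\qquad \iota^t\iota=DI,\qquad \iota^t\mathcal T\iota=A.
\end{equation}

\begin{remark}
By \eqref{eq:hecke}, $(q-1)(D-1)\mathcal X^{-1}=(\mathcal T-q+2)(\mathcal T'-D+2)$.
Together with \eqref{eq:iota}, this gives
\[
 \bigl(\mathcal X+(q-1)(D-1)\mathcal X^{-1}\bigr)\iota=\iota\bigl(A-(q-2)I\bigr).
\]
This is the counterpart of the formula for the adjacency matrix in \cite[Section 7]{Lee2020}.
\end{remark}

\begin{lemma}\label{lem:trace}
For $n\geq1$, the trace of $\mathcal X^n$ is the same for $\Gamma$ as for $H(D,q)$.
\end{lemma}
\begin{proof}
Expand $\mathcal X^n$ as a linear combination of words in $\pi,\widetilde\pi$.
The coefficients depend only on $n$, $D$, $q$.
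Since $\pi,\widetilde\pi$ are idempotent, each word has the same trace as one of $1$, $\pi$, $\widetilde\pi$, or $(\pi\widetilde\pi)^j$ with $j\geq1$.
The first three traces are $Dq^D$, $q^D$, and $Dq^{D-1}$.
By \eqref{eq:iota} we have $\iota^t\widetilde\pi\iota=q^{-1}(A+DI)$, and so
\[
 \tr\bigl((\pi\widetilde\pi)^j\bigr)=(Dq)^{-j}\tr\bigl((A+DI)^j\bigr).
\]
This is determined by the spectrum.
\end{proof}

By an \emph{$n$-gon} we mean a sequence of vertices $(x_i)_{i\in\mathbb Z/n\mathbb Z}$ such that, for every $i$, the vertices $x_i,x_{i+1}$ are adjacent and the edges $x_{i-1}x_i$, $x_ix_{i+1}$ lie in different members of $\mathcal C$.

\begin{proposition}\label{prop:polygons}
The graph $\Gamma$ has exactly $q^Dk(D-1)(q-1)$ $4$-gons, and it has no $5$-gons.
\end{proposition}
\begin{proof}
The element $\mathcal X$ sends $(x,C)$ to the sum of the flags $(y,C')$ with $y\in C\setminus\{x\}$ and $C'\neq C$.
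Hence $\tr(\mathcal X^n)$ is the number of $n$-gons, and by Lemma \ref{lem:trace} we may count in $H(D,q)$.
There, consecutive steps of an $n$-gon change different coordinates, and no coordinate is changed exactly once.
For $n\in\{4,5\}$ it follows that just two coordinates are changed, and that they alternate around the polygon.
This is impossible for $n=5$.
For $n=4$, the third and fourth steps must undo the first and second.
So a $4$-gon is specified by its initial vertex and its first two steps, for which there are $q^D$, $k$, and $(D-1)(q-1)$ choices.
\end{proof}

\section{Parallel cliques}\label{sec:parallel}

We continue to assume that $\Gamma$ is geometric.
In this section, we determine $\Gamma$ when $q\geq D$.

A \emph{near pair} is a pair $(y,C)\in X\times\mathcal C$ such that $y$ lies outside $C$ and has a neighbor $x$ in $C$.
By \eqref{eq:one} the vertex $x$ is unique; we call it the \emph{foot} of the pair.
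Choosing $y$, then $x$, then $C$, we see that there are $q^Dk(D-1)$ near pairs.

\begin{definition}
Let $(y,C)$ be a near pair with foot $x$.
Let $\Omega(y,C)$ be the set of pairs $(C',z)$ such that
\[
 C'\in\mathcal C,\qquad y\in C',\qquad x\notin C',\qquad z\in C\setminus\{x\},
\]
and $z$ has a neighbor in $C'$.
\end{definition}

There are $D-1$ candidates for $C'$ and $q-1$ candidates for $z$.
Every $z\in C\setminus\{x\}$ is at distance two from $y$.
By \eqref{eq:one}, the common neighbors of $y$ and $z$ lie in distinct members of $\mathcal C$ through $y$.
Hence they are pairwise non-adjacent, and
\begin{equation}\label{eq:mu}
 \mu(y,z)=1+\bigl|\{C':(C',z)\in\Omega(y,C)\}\bigr|.
\end{equation}

\begin{lemma}\label{lem:omega}
The following (i), (ii) hold.
\begin{itemize}
\item[(i)] The average of $|\Omega(y,C)|$ over all near pairs is $q-1$.
\item[(ii)] For each near pair, the elements of $\Omega(y,C)$ all have the same first coordinate, or all have the same second coordinate.
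\end{itemize}
\end{lemma}
\begin{proof}
(i) The $4$-gons $(y,x,z,w)$ correspond bijectively to the choices of a near pair $(y,C)$ and an element $(C',z)\in\Omega(y,C)$.
Here $x$ is the foot and $w$ is the neighbor of $z$ in $C'$.
Divide the number of $4$-gons in Proposition \ref{prop:polygons} by the number of near pairs.

(ii) Suppose that $(C_1,z_1),(C_2,z_2)\in\Omega(y,C)$, where $C_1\neq C_2$ and $z_1\neq z_2$.
Let $w_i$ be the neighbor of $z_i$ in $C_i$, and consider the closed walk
\[
 y,\ w_1,\ z_1,\ z_2,\ w_2,\ y.
\]
Its first, third, and fifth edges lie in $C_1$, $C$, and $C_2$.
We have $z_i\notin C_i$, because $\partial(y,z_i)=2$.
We have $w_i\notin C$, because $w_i$ is a neighbor of $y$ other than the foot.
Thus the edge $w_iz_i$ lies neither in $C_i$ nor in $C$, and the walk is a $5$-gon.
This contradicts Proposition \ref{prop:polygons}.

So any two elements of $\Omega(y,C)$ agree in some coordinate.
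If the first coordinate is not constant, then $\Omega(y,C)$ contains $(C_1,z)$ and $(C_2,z)$ with $C_1\neq C_2$.
Any further element differs from one of these in the first coordinate, and therefore has second coordinate $z$.
\end{proof}

\begin{corollary}\label{cor:types}
Suppose that $q\geq D$.
Then every near pair $(y,C)$, with foot $x$, is of one of the following two types.
\begin{itemize}
\item[{\rm(I)}] $\Omega(y,C)=\{C'\}\times(C\setminus\{x\})$ for some $C'$. In this case $\mu(y,z)=2$ for all $z\in C\setminus\{x\}$.
\item[{\rm(II)}] $q=D$, and $\Omega(y,C)$ consists of $D-1$ pairs with the same second coordinate. In this case $\mu(y,z)\in\{1,D\}$ for all $z\in C\setminus\{x\}$.
\end{itemize}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:omega}(ii), $|\Omega(y,C)|\leq\max\{q-1,D-1\}=q-1$.
By Lemma \ref{lem:omega}(i), equality holds for every near pair.
This gives the two types, and the values of $\mu$ come from \eqref{eq:mu}.
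\end{proof}

In type (I), we call $C'$ the \emph{parallel} to $C$ through $y$.

\begin{proposition}\label{prop:typeI}
If every near pair has type {\rm(I)}, then $\Gamma\cong H(D,q)$.
\end{proposition}
\begin{proof}
Fix $v\in X$.
For $y\in\Gamma_i(v)$, say that a member of $\mathcal C$ through $y$ \emph{descends from $y$} if it meets $\Gamma_{i-1}(v)$.
We show by induction on $i$ that at least $i$ cliques descend from $y$.
This is clear for $i\leq1$.

Let $i\geq2$, and choose a neighbor $x\in\Gamma_{i-1}(v)$ of $y$.
The clique $C_0\in\mathcal C$ containing $x,y$ descends from $y$.
Let $C_1,\ldots,C_{i-1}$ be distinct cliques descending from $x$, and pick $z_j\in C_j\cap\Gamma_{i-2}(v)$.
For $1\leq j\leq i-1$, the pair $(y,C_j)$ is a near pair with foot $x$.
Let $C_j'$ be the parallel to $C_j$ through $y$.
Then $C_j'\neq C_0$, and $C_j'$ contains a neighbor $w_j$ of $z_j$.
Since $w_j\in\Gamma_{i-1}(v)$, the clique $C'_j$ descends from $y$.
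Moreover, $(x,C_j')$ is a near pair with foot $y$, and $(C_j,w_j)\in\Omega(x,C_j')$.
So $C_j$ is the parallel to $C_j'$ through $x$.
Hence $C_1',\ldots,C_{i-1}'$ are distinct, which completes the induction.

A clique descending from $y\in\Gamma_i(v)$ does not meet $\Gamma_{i+1}(v)$.
Therefore $y$ has at least $i$ neighbors in $\Gamma_{i-1}(v)$, and at most $(D-i)(q-1)$ in $\Gamma_{i+1}(v)$.
In particular $\Gamma_{D+1}(v)=\varnothing$.
If $e_i$ denotes the number of edges between $\Gamma_{i-1}(v)$ and $\Gamma_i(v)$, then
\begin{equation}\label{eq:growth}
 i\,|\Gamma_i(v)|\leq e_i\leq(D-i+1)(q-1)\,|\Gamma_{i-1}(v)|,\qquad 1\leq i\leq D.
\end{equation}
Thus $|\Gamma_i(v)|\leq\binom Di(q-1)^i$.
These bounds add up to $q^D=|X|$ and $\Gamma$ is connected, so equality holds throughout \eqref{eq:growth}.
As $v$ was arbitrary, $\Gamma$ is distance-regular with intersection numbers \eqref{eq:array}.
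Its local graphs contain no induced hexagon, so $\Gamma\cong H(D,q)$ by Theorem \ref{thm:egawa}.
\end{proof}

We next treat the boundary case $q=D$.

\begin{lemma}\label{lem:sametype}
Suppose that $q=D$.
Then all near pairs of $\Gamma$ have the same type, and all near pairs of $\Gamma^\vee$ have the other type.
\end{lemma}
\begin{proof}
Let $\Delta$ be the bipartite incidence graph on $X\cup\mathcal C$.
It is connected and $D$-regular, and has girth at least six.
By Lemma \ref{lem:dual} it is also the incidence graph of $\Gamma^\vee$.
The near pairs $(y,C)$ of $\Gamma$ correspond to the paths $y,C_0,x,C$ of length three in $\Delta$.
Read backwards, the same path gives a near pair of $\Gamma^\vee$.
A vertex $z\notin C'$ has a neighbor in $C'$ exactly when $z$ and $C'$ are at distance three in $\Delta$.
So the sets $\Omega$ of these two near pairs differ only in the order of the coordinates, and their types are opposite.

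Say that two paths of length three are \emph{linked} if they are the two such subpaths of a path of length four.
Linked paths have the same type.
Indeed, suppose that the longer path is $y,C_0,x,C,z$.
Since $D\geq3$, Corollary \ref{cor:types} shows that each of $(y,C)$ and $(z,C_0)$ has type (I) if and only if $\mu(y,z)=2$.
If the longer path has its ends in $\mathcal C$, apply the same argument to $\Gamma^\vee$.

Two paths of length three that differ only in one end vertex are linked to a common path.
So the type depends only on the middle edge.
Any two adjacent edges of $\Delta$ are the middle edges of linked paths.
Since $\Delta$ is connected, the type is constant.
\end{proof}

\begin{theorem}\label{thm:clawfree}
Let $D\geq3$, and let $\Gamma$ be a graph that is cospectral with $H(D,q)$ and has no induced $K_{1,D+1}$.
\begin{itemize}
\item[(i)] If $q>D$, then $\Gamma\cong H(D,q)$.
\item[(ii)] If $q=D$, then $\Gamma\cong H(D,D)$ or $\Gamma\cong H(D,D)^\vee$. Both graphs occur, and they are not isomorphic.
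\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:geometric}, $\Gamma$ is geometric.

(i) Every near pair has type (I) by Corollary \ref{cor:types}. Apply Proposition \ref{prop:typeI}.

(ii) By Lemmas \ref{lem:dual} and \ref{lem:sametype}, Proposition \ref{prop:typeI} applies either to $\Gamma$ or to $\Gamma^\vee$.
In the second case $\Gamma\cong\Gamma^{\vee\vee}\cong H(D,D)^\vee$.
Both graphs satisfy the hypotheses by Lemma \ref{lem:dual}, and their near pairs have different types.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{thm:clawfree}(i) fails whenever $3\leq q\leq D$.
Take the Cartesian product of $H(q,q)^\vee$ with $D-q$ copies of $K_q$.
It is geometric and cospectral with $H(D,q)$, and it has vertices $y,z$ at distance two with $\mu(y,z)\neq2$.
These are the known mates mentioned in the introduction; cf. \cite{BDK,HS}.
\end{remark}

\section{The local structure and the spectral characterization}\label{sec:local}

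We now drop the assumption that $\Gamma$ is geometric, and show that it is automatic for large $q$.
The construction of large cliques below is in the tradition of Bose and Laskar \cite{BL}.
We obtain a quadratic bound by working only at vertices $x$ with $t(x)\leq t_0$, where the spectrum also controls the closed walks of length four.

Throughout this section we assume $q\geq24D(D+1)$, and we set
\[
 g:=D(D-1),\qquad h:=q/24.
\]
Thus $h\geq g+2D\geq g+6$.
Define the symmetric matrices
\[
 K:=A+DI,\qquad F:=K(K-qI),\qquad G:=F(K-2qI).
\]

\begin{lemma}\label{lem:psd}
The matrices $K$, $F$, $G$ are positive semidefinite, and
\[
 G\preceq(D-2)qF,\qquad F^2\preceq(D+1)qG+2q^2F.
\]
\end{lemma}
\begin{proof}
On the eigenspace of $A$ for $qj-D$, the three matrices act as $jq$, $j(j-1)q^2$, and $j(j-1)(j-2)q^3$.
These scalars are non-negative.
For $j\leq1$, both sides of each inequality vanish.
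For $2\leq j\leq D$, use $j-2\leq D-2$ and $j(j-1)=(j+1)(j-2)+2$.
\end{proof}

\begin{lemma}[cf. \cite{BDK}]\label{lem:entries}
Every diagonal entry of $F$ equals $g$, and every entry has absolute value at most $g$.
For distinct $y,z\in X$, we have $23h\leq\lambda(y,z)\leq25h$ if $y,z$ are adjacent, and $\mu(y,z)=F_{yz}\leq g$ otherwise.
\end{lemma}
\begin{proof}
We have $F=A^2+(2D-q)A+D(D-q)I$, so $F_{yy}=k+D(D-q)=g$.
Since $F$ is positive semidefinite, $|F_{yz}|\leq g$.
For distinct non-adjacent $y,z$ we have $F_{yz}=\mu(y,z)$.
For adjacent $y,z$ we have $F_{yz}=\lambda(y,z)+2D-q$, whence $|\lambda(y,z)-q|\leq g+2D\leq h$.
\end{proof}

For the next three lemmas, fix a vertex $x$ with $t(x)\leq t_0$.

\begin{lemma}\label{lem:row}
The following (i), (ii) hold.
\begin{itemize}
\item[(i)] $|G_{xy}|\leq6gh$ for all $y\in X$.
\item[(ii)] $\sum_{w\in\Gamma_2(x)}\mu(x,w)^2\leq1176h^3$.
\end{itemize}
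\end{lemma}
\begin{proof}
From $G=FA+(D-2q)F$ and $2t(x)\leq k(q-2)$, we find
\begin{equation}\label{eq:Gxx}
 G_{xx}=2t(x)+k(2D-q)+(D-2q)g\leq2k(D-1)+(D-2q)g=(D-2)g.
\end{equation}

(i) By Lemmas \ref{lem:psd} and \ref{lem:entries}, $G_{yy}\leq(D-2)qg$.
Since $G$ is positive semidefinite and $q\geq16D^2$,
\[
 |G_{xy}|\leq\sqrt{G_{xx}G_{yy}}\leq(D-2)g\sqrt q\leq gq/4=6gh.
\]

(ii) The sum is at most $(F^2)_{xx}$.
By Lemma \ref{lem:psd} and \eqref{eq:Gxx},
\[
 (F^2)_{xx}\leq gq\bigl((D+1)(D-2)+2q\bigr)\leq h\cdot24h\cdot49h=1176h^3. \qedhere
\]
\end{proof}

Call a maximal clique of the graph $\Gamma(x)$ \emph{large} if it has at least $15h$ vertices.
A vertex of $\Gamma(x)$ outside a large clique is non-adjacent to some vertex of that clique.
So by Lemma \ref{lem:entries},
\begin{equation}\label{eq:few}
 \text{a vertex of $\Gamma(x)$ outside a large clique has at most $g$ neighbors in it.}
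\end{equation}

\begin{lemma}\label{lem:partition}
Every vertex of $\Gamma(x)$ lies in exactly one large clique.
\end{lemma}
\begin{proof}
Let $y\in\Gamma(x)$, and put
\[
 \Lambda:=\Gamma(x)\cap\Gamma(y),\qquad P:=\sum_{w\in\Gamma(y)\cap\Gamma_2(x)}\mu(x,w).
\]
By Lemma \ref{lem:entries}, $23h\leq|\Lambda|\leq25h$.
The $(x,y)$-entry of $G=FA+(D-2q)F$ is
\[
 G_{xy}=g+\sum_{a\in\Lambda}F_{xa}+P+(D-2q)F_{xy}.
\]
Hence, by Lemmas \ref{lem:entries} and \ref{lem:row}(i),
\begin{equation}\label{eq:Pupper}
 P\leq6gh+25gh+48gh\leq79h^2.
\end{equation}

For $a\in\Lambda$, let $d(a)$ be the number of neighbors of $a$ in $\Lambda$.
The common neighbors of $a$ and $y$ are $x$, these $d(a)$ vertices, and some vertices of $\Gamma_2(x)$.
Now $P$ counts the adjacent pairs $(a,w)$ with $a\in\Gamma(x)$ and $w\in\Gamma(y)\cap\Gamma_2(x)$.
Keeping only the pairs with $a\in\Lambda$, we obtain
\begin{equation}\label{eq:Plower}
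 P\geq\sum_{a\in\Lambda}\bigl(\lambda(a,y)-1-d(a)\bigr),
\end{equation}
where every summand is non-negative.
Let $S$ be the set of $a\in\Lambda$ with $d(a)+1\geq13h$.
Each $a\in\Lambda\setminus S$ contributes more than $10h$ to \eqref{eq:Plower}.
By \eqref{eq:Pupper} we get $|\Lambda\setminus S|<8h$, and so $|S|>15h$.
Two vertices of $S$ have at least $2(13h-1)-25h=h-2>g$ common neighbors, and are therefore adjacent.
Thus $S\cup\{y\}$ is a clique, and $y$ lies in a large clique.

By \eqref{eq:few}, two distinct large cliques share at most $g$ vertices.
If both contained $y$, then $\lambda(x,y)\geq30h-g-1>25h$, contradicting Lemma \ref{lem:entries}.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $D$ large cliques in $\Gamma(x)$.
\end{lemma}
\begin{proof}
Let $L_1,\ldots,L_m$ be the large cliques.
Let $f$ be the number of ordered pairs $(y,z)$ of adjacent vertices lying in different large cliques.
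Consider such a pair, with $y\in L_i$.
By \eqref{eq:few}, at most $g$ common neighbors of $y,z$ lie in $L_i$.
The number of neighbors of $y$ in $\Gamma(x)\setminus L_i$ is $\lambda(x,y)-|L_i|+1\leq10h+1$.
Allowing also for $x$, we see that $y,z$ have at least
\[
 23h-g-(10h+1)-1\geq12h
\]
common neighbors in $\Gamma_2(x)$.
A vertex $w\in\Gamma_2(x)$ is a common neighbor of at most $\mu(x,w)^2$ such pairs.
By Lemma \ref{lem:row}(ii) we get $12hf\leq1176h^3$, that is, $f\leq98h^2$.

Now put $u:=\hat x-\sum_{i=1}^m|L_i|^{-1}\hat L_i$.
Since $K$ is positive semidefinite,
\[
 0\leq u^tKu=D-2m+\sum_{i=1}^m\frac{|L_i|-1+D}{|L_i|}
 +\sum_{i\neq j}\frac{\hat L_i^tA\hat L_j}{|L_i||L_j|}.
\]
We have $|L_i|\geq15h$ and $\sum_i|L_i|=k$, so $\sum_i|L_i|^{-1}\leq k/(15h)^2$.
Also $(D-1)k\leq gq\leq24h^2$.
Therefore
\[
 m-D\leq\frac{(D-1)k+f}{(15h)^2}\leq\frac{24+98}{225}<1.
\]
As $m$ is an integer, $m\leq D$.
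\end{proof}

\begin{theorem}\label{thm:local}
Let $D\geq3$ and $q\geq24D(D+1)$.
Then every graph $\Gamma$ cospectral with $H(D,q)$ is locally a disjoint union of $D$ copies of $K_{q-1}$.
\end{theorem}
\begin{proof}
Let $x$ be a vertex with $t(x)\leq t_0$.
By Lemmas \ref{lem:partition} and \ref{lem:count}, $\Gamma(x)$ is covered by at most $D$ cliques.
By Lemma \ref{lem:turan}, $t(x)=t_0$ and $\Gamma(x)$ has the stated form.
In particular, no vertex has $t(x)<t_0$.
It follows from \eqref{eq:triangles} that $t(x)=t_0$ for all $x\in X$, so the argument applies to every vertex.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $D\geq3$ and $q\geq24D(D+1)$.
Then the Hamming graph $H(D,q)$ is determined by its spectrum.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:local}, a graph cospectral with $H(D,q)$ has no induced $K_{1,D+1}$.
Since $q>D$, it is isomorphic to $H(D,q)$ by Theorem \ref{thm:clawfree}(i).
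\end{proof}

\begin{remark}
For $D<q<24D(D+1)$, Theorem \ref{thm:clawfree} reduces the problem to a local one: $H(D,q)$ is determined by its spectrum if and only if no graph cospectral with it contains an induced $K_{1,D+1}$.
The Doob graph with $(D,q)=(3,4)$ contains an induced $K_{1,4}$, so the hypothesis of Theorem \ref{thm:clawfree} cannot simply be omitted.
We do not know whether there is such an example with $q>D$ and $q\geq5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDK} S. Bang, E. R. van Dam, and J. H. Koolen, Spectral characterization of the Hamming graphs, \emph{Linear Algebra Appl.} 429 (2008), 2678--2686.

\bibitem{Bass} H. Bass, The Ihara--Selberg zeta function of a tree lattice, \emph{Internat. J. Math.} 3 (1992), 717--797.

\bibitem{BL} R. C. Bose and R. Laskar, A characterization of tetrahedral graphs, \emph{J. Combin. Theory} 3 (1967), 366--385.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen, and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

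\bibitem{DH} E. R. van Dam and W. H. Haemers, Which graphs are determined by their spectrum?, \emph{Linear Algebra Appl.} 373 (2003), 241--272.

\bibitem{DHKS} E. R. van Dam, W. H. Haemers, J. H. Koolen, and E. Spence, Characterizing distance-regularity of graphs by the spectrum, \emph{J. Combin. Theory Ser. A} 113 (2006), 1805--1820.

\bibitem{DKT} E. R. van Dam, J. H. Koolen, and H. Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), \#DS22.

\bibitem{Egawa} Y. Egawa, Characterization of $H(n,q)$ by the parameters, \emph{J. Combin. Theory Ser. A} 31 (1981), 108--125.

\bibitem{HS} W. H. Haemers and E. Spence, Graphs cospectral with distance-regular graphs, \emph{Linear Multilinear Algebra} 39 (1995), 91--107.

\bibitem{Hashimoto} K. Hashimoto, Zeta functions of finite graphs and representations of $p$-adic groups, \emph{Adv. Stud. Pure Math.} 15 (1989), 211--280.

\bibitem{Hoffman} A. J. Hoffman, On the polynomial of a graph, \emph{Amer. Math. Monthly} 70 (1963), 30--36.

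\bibitem{KS} R. Kilmoyer and L. Solomon, On the theorem of Feit--Higman, \emph{J. Combin. Theory Ser. A} 15 (1973), 310--322.

\bibitem{Lee2013} J.-H. Lee, $Q$-polynomial distance-regular graphs and a double affine Hecke algebra of rank one, \emph{Linear Algebra Appl.} 439 (2013), 3184--3240.

\bibitem{Lee2020} J.-H. Lee, Grassmann graphs, degenerate DAHA, and non-symmetric dual $q$-Hahn polynomials, \emph{Linear Algebra Appl.} 588 (2020), 160--195.

\bibitem{LeeTanaka} J.-H. Lee and H. Tanaka, Dual polar graphs, a nil-DAHA of rank one, and non-symmetric dual $q$-Krawtchouk polynomials, \emph{SIGMA} 14 (2018), 009.

\bibitem{Shrikhande} S. S. Shrikhande, The uniqueness of the $L_2$ association scheme, \emph{Ann. Math. Statist.} 30 (1959), 781--798.

\end{thebibliography}

\end{document}
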